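\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{restate}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbb{K}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\cell}{cell}
\DeclareMathOperator{\hi}{hi}

\begin{document}
\title{Generating $k$-independent variables\\ in constant time and linear space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Limited independence lets a randomized algorithm replace a long random sequence by a short seed. Christiani and Pagh (FOCS 2014) showed that a word RAM can generate $k$-independent values over a finite field $\F$ in constant time each, using $k\poly\log k$ words of seed and space. We remove the polylogarithmic factor. Our generator is explicit, never fails, and spends worst-case constant time per value. Its seed length, space usage and initialization time are $O(k)$, which is optimal up to constant factors. The period can be any fixed power of $|\F|$, and $k$ can be as large as the period.
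\end{abstract}

\section{Introduction}
A random sequence is $k$-independent if any $k$ of its values are independent and uniform. Many analyses of randomized algorithms never look at more than $k$ values at a time, and for these a $k$-independent sequence is as good as a fully random one. A generator of such a sequence must store at least $k$ values' worth of randomness, and it must spend at least constant time on each output. The natural question is whether both bounds can be met at once.

This paper shows that they can, up to constant factors, with an explicit generator on the word RAM.

Earlier generators meet one of the two bounds. A random polynomial of degree $k-1$ has optimal size, but the known ways of evaluating it take time per value that grows with $k$. Christiani and Pagh~\cite{CP} obtained constant time with seed length and space $k\poly\log k$. Allowing a probability of failure, they reduced the seed length to $O(k)$ and the space to $O(k\log^{2+\varepsilon}k)$. To our knowledge these are the best previous bounds, and constant time in space $O(k)$ was not known even for generators that may fail.

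\paragraph{Significance.}
With our generator, an algorithm that consumes its randomness sequentially pays for $k$-independence with $O(k)$ words and a constant factor in time. For example, when $n$ balls are thrown into $n$ bins, independence $\Theta(\log n/\log\log n)$ gives the same asymptotic maximum load as full randomness~\cite{SSS,CP}. We can place each ball in constant time using $O(\log n/\log\log n)$ words. In the load balancing application of~\cite[Section~7]{CP}, the space of the generator becomes linear in the total capacity of the machines. The number of machines also no longer has to divide the size of a field.

\paragraph{Methods.}
The generator of~\cite{CP} fills a table slowly and stretches it with unbalanced expanders of constant degree. If such an expander is to handle all sets of $k$ outputs, its table must exceed $k$ by a factor that grows with the imbalance. We ask less of the expander. We cut the output into blocks of length $\Theta(k)$, and the expander only handles sets that meet some block in few positions. For this a table smaller than $k$ suffices.

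Every remaining set is \emph{dense}: it lies in a small number of blocks. For dense sets we build a second generator that divides each word into many lanes and permutes the lanes of a table separately, along walks in a spectral expander. This has the effect of an expander of large degree, yet costs a constant number of word operations per value. Combining the two parts speeds up any generator by a factor $(\log k)^{\Omega(1)}$ at a constant factor loss in independence and space. A constant number of such steps takes polynomial evaluation down to constant time.

An element of a prime field cannot be divided into lanes. We therefore work with bit strings and change the range at the end. Reducing modulo the size of the range introduces a small bias, which we cancel exactly by overwriting at most $k$ outputs.

\paragraph{Relation to the literature.}
Siegel~\cite{Siegel} showed that a $k$-independent hash function on $n$ keys with constant evaluation time needs space $k(n/k)^{\Omega(1)}$ once $k$ exceeds a constant. Thus the constructions in~\cite{Siegel,Thorup,CPT}, which offer random access, cannot reach our bounds. Hash functions with linear-size circuits are known for constant $k$~\cite{IKOS,BIR}.

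Several of our ingredients are borrowed. Obtaining independence from unique neighbors is due to Siegel, and amortizing multipoint evaluation over expanders is due to Christiani and Pagh. Our unique neighbor expander places a small gadget on a spectral expander, as in~\cite{SS,AC,KRS}. Distributing the pieces of a symbol along an expander goes back to Alon, Edmonds and Luby~\cite{AEL}. Hashing the pieces separately and then applying a resilient function~\cite{Chor} follows Ishai et al.~\cite{IKOS}. We use Dietzfelbinger's hash functions without primes~\cite{Dietz}, and we compute a code by one integer multiplication, in the spirit of Miltersen~\cite{Miltersen}. Alon, Goldreich and Mansour~\cite{AGM} repair almost $k$-independent distributions by mixing in corrections. Our change of range has the same aim, but has to run in constant time and linear space.

\subsection{Our contribution}
Our main result holds in the word RAM model with field arithmetic used in~\cite{CP}. Definitions are given in Section~\ref{sec:prelim}.

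\begin{theorem}\label{thm:main}
Let $c$ be a fixed positive integer and $\F$ a finite field with constant time arithmetic. For every $k\le|\F|^c$ there is an explicit constant time $k$-generator with range $\F$ and period $|\F|^c$ whose seed length, space usage and initialization time are $O(k)$.
\end{theorem}

The first $k$ outputs have $k\log|\F|$ bits of entropy. They are determined by the seed, and also by the memory after initialization. So the seed length and space are optimal, and the initialization time is proportional to the time needed to read the seed. The range does not have to be a field:

\begin{theorem}\label{thm:any}
Consider a word RAM with $w$-bit words and integer arithmetic that is given one prime of $15w+1$ bits. For all $k,R\le2^w$ there is an explicit constant time $k$-generator with range $\{0,\dots,R-1\}$ and period $2^w$ whose seed length, space usage and initialization time are $O(k)$.
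\end{theorem}

Table~\ref{tab} compares Theorem~\ref{thm:main} with earlier generators. Our hidden constants are very large, and we make no claim of practicality. The output is not an $\F$-linear function of the seed. We leave open whether the seed length can be lowered from $O(k)$ to $(1+o(1))k$ field elements.

\begin{table}[ht]
\centering\small
\begin{tabular}{lllll}
\toprule
\bf Construction & \bf Time & \bf Space & \bf Seed length & \bf Comment\\
\midrule
Polynomials \cite{Joffe} & $O(k)$ & $O(k)$ & $k$ & \\
Multipoint \cite{GG} & $O(\log^2k\log\log k)$ & $O(k\log k)$ & $k$ & \\
\cite[Theorem 3]{CP} & $O(\log k)$ & $O(k)$ & $k$ & Needs an FFT.\\
\cite[Theorem 2]{CP} & $O(1)$ & $O(k\log^{2+\varepsilon}k)$ & $O(k)$ & May fail.\\
\cite[Theorem 1]{CP} & $O(1)$ & $k\poly\log k$ & $k\poly\log k$ & Explicit.\\
Theorem \ref{thm:main} & $O(1)$ & $O(k)$ & $O(k)$ & Explicit.\\
\bottomrule
\end{tabular}
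\caption{Generators with range $\F$ and period at least $|\F|$. Space and seed length are counted in units of $\log|\F|$ bits.}
\label{tab}
\end{table}

\paragraph{Overview of paper.}
Section~\ref{sec:prelim} contains definitions and the hash functions and expanders that we need. Section~\ref{sec:dense} constructs the generator for dense sets. Section~\ref{sec:range} shows how to change the range of a generator. Section~\ref{sec:main} combines these parts and proves both theorems.

\section{Preliminaries}\label{sec:prelim}
We write $[n]=\{0,\dots,n-1\}$, and logarithms are binary. The terminology follows~\cite{CP}.

\begin{definition}
An \emph{$(n,k)$-sequence} consists of $n$ random variables with a common finite range, any $k$ or fewer of which are independent and uniform.
\end{definition}

\begin{definition}
A \emph{$k$-generator} with period $n$ is a deterministic data structure that is initialized with a random seed and whose first $n$ calls to \texttt{emit()} return an $(n,k)$-sequence. Its \emph{time} is the worst-case time of one call. It is \emph{explicit} if initialization and each call take time $\poly k$. It is \emph{compact} if, in addition, its seed length, space usage and initialization time are $O(k)$.
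\end{definition}

Note that we allow no probability of failure.

\paragraph{Model of computation.}
We use a word RAM with $w$-bit words that supports Boolean operations, shifts and integer arithmetic, including multiplication and division. Operations on $O(w)$-bit integers then take constant time. As usual, a word can address the memory in use. In Theorem~\ref{thm:main} we have $w=\Theta(\log|\F|)$, and arithmetic in $\F$ takes constant time. Field elements are identified with the integers in $[|\F|]$, as in the usual representations of $\F_p$ and $\F_{2^w}$. The description of $\F$ includes one irreducible polynomial over $\F$ of constant degree. Everything that depends on $k$ is computed by the generator.

A seed is a list of independent uniform integers from prescribed ranges of size $2^{O(w)}$, the same source of randomness as in~\cite{CPT}. When $|\F|$ is a power of two, the seed in Theorem~\ref{thm:main} consists of uniform bits only.

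We say that a computation runs \emph{in the background} of a series of calls if its steps are divided evenly among those calls.

\subsection{$k$-independent functions from the literature}
\paragraph{Multipoint evaluation.}
The values of a random polynomial with $k$ coefficients over a field are $k$-independent~\cite{Joffe}. A polynomial with $s$ coefficients can be evaluated at $s$ points in $O(s\log^3s)$ operations~\cite[Corollary~10.8]{GG}. This gives the slow generator that we start from.

\begin{lemma}\label{lem:base}
Let $\K$ be a field with constant time arithmetic and let $2\le k\le|\K|$. There is a compact $k$-generator with range $\K$, period $|\K|$ and time $O(\log^6k)$.
\end{lemma}
\begin{proof}
Let $s=\lceil k/\log^3k\rceil$. Write a random polynomial with $k$ coefficients as $f=\sum_iX^{is}f_i$, with $O(\log^3k)$ pieces $f_i$ of $s$ coefficients each. Evaluating one piece at $s$ points takes time $O(k)$, and hence space $O(k)$. Treating the pieces one at a time, we obtain $s$ values of $f$ in time $O(k\log^3k)$ and space $O(k)$. Each such batch is computed in the background of the previous one. The first batch of outputs consists of $s$ further independent elements of the seed.
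\end{proof}

\paragraph{Polynomials without primes.}
For an integer $z$, let $\hi(z)=\lfloor(z\bmod2^{2b})/2^b\rfloor$. The next lemma is a form of Dietzfelbinger's construction~\cite{Dietz}.

\begin{lemma}\label{lem:dietz}
Let $B$ divide $b$, and let $f$ be a polynomial with $B$ independent uniform coefficients in $\Z_{2^{2b}}$. If $x_1,\dots,x_p\in[2^{b/B}]$ are distinct and $p\le B$, then $\hi(f(x_1))$ is uniform in $[2^b]$ and independent of $(f(x_2),\dots,f(x_p))$.
\end{lemma}
\begin{proof}
Let $P=\prod_{i=2}^p(X-x_i)$. The integer $P(x_1)$ is nonzero and smaller than $2^b$ in absolute value. So some integer multiple $P'$ of $P$ satisfies $P'(x_1)\equiv2^b\pmod{2^{2b}}$. Adding $P'$ to $f$ preserves the distribution of $f$, fixes $f(x_2),\dots,f(x_p)$, and increases $\hi(f(x_1))$ by one modulo $2^b$.
\end{proof}

\paragraph{Resilient functions.}
We store a vector $(z_0,\dots,z_{D-1})$ in \emph{packed form} as the integer $\sum_jz_j2^{4bj}$.

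\begin{lemma}\label{lem:resilient}
Let $D$ be even, $D\le2^{3b}$ and $bD=O(w)$. In time $2^{O(D)}$ we can find a map $\varphi:\Z_{2^b}^D\to\Z_{2^b}^{D/2}$, computable in constant time on packed vectors, with the following property. If at least $0.9D$ coordinates of $z$ are independent and uniform and the others are fixed, then $\varphi(z)$ is uniform.
\end{lemma}
\begin{proof}
For bits $\xi_0,\dots,\xi_{3D/2-2}$, consider the $D/2\times D$ matrix with entries $\xi_{i+D-1-j}$. If the bits are random, every fixed nontrivial combination of its rows over $\F_2$ is uniform in $\F_2^D$, because each successive coordinate involves a new bit. At most $2^{0.47D}$ vectors have weight at most $D/10$, and $2^{D/2}\cdot2^{0.47D}<2^D$. Hence for some choice of bits all nontrivial combinations have weight above $D/10$. We find such a choice by exhaustive search, and let $\varphi$ be multiplication by the matrix modulo $2^b$.

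Any $0.9D$ columns have rank $D/2$ over $\F_2$. They therefore contain a square submatrix of odd determinant, which is invertible modulo $2^b$. This proves uniformity. To compute $\varphi(z)$, multiply the packed forms of $z$ and $\xi$. No slot overflows, and slot $i+D-1$ holds $\sum_j\xi_{i+D-1-j}z_j$. A shift and a mask finish the computation.
\end{proof}

\subsection{Expander graphs}
A permutation $\pi$ of a set $V$ acts on functions $f:V\to\mathbb{R}$ by $\pi f=f\circ\pi^{-1}$. We write $\Sigma f$ for the sum of the values of $f$, and $\|f\|$ for its Euclidean norm.

The Margulis--Gabber--Galil graph on $\Z_N^2$ is given by eight explicit affine permutations. For every $N$, its nontrivial normalized eigenvalues have absolute value at most $5\sqrt2/8$~\cite[Theorem~8.2]{HLW}. We take a fixed even power of this graph in which they are at most $\lambda=1/64$. Its degree $d\ge64$ is an absolute constant and a power of four.

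Thus every set $V$ whose size is a power of four has permutations $\sigma_0,\dots,\sigma_{d-1}$, computable in constant time, with the following property. For a string $a\in[d]^r$ put $\sigma_a=\sigma_{a_1}\circ\dots\circ\sigma_{a_r}$. Then for uniform $a\in[d]^r$ and all $f,f'$,
\begin{equation}\label{eq:mix}
\E_a\langle\sigma_af,f'\rangle\le\frac{\Sigma f\cdot\Sigma f'}{|V|}+\lambda^r\|f\|\,\|f'\|.
\end{equation}

\begin{lemma}\label{lem:pair}
For every $r\ge1$ there are permutations $\rho_{g,y}$ of $V$, indexed by $g\in[d^{2r}]$ and $y\in[2^r]$, such that for $y\ne y'$ and uniform $g$,
\[
\E_g\langle\rho_{g,y}f,\rho_{g,y'}f'\rangle\le\frac{\Sigma f\cdot\Sigma f'}{|V|}+\lambda^r\|f\|\,\|f'\|.
\]
Here $\rho_{g,0}$ is the identity. For $y\neq0$ we have $\rho_{g,y}=\sigma_{a(g,y)}$, where the strings $a(g,y)\in[d]^r$ can be tabulated in time $2^{O(r)}$.
\end{lemma}
\begin{proof}
Identify $[d]^r$ with the field of order $d^r$, the indices $y$ with distinct elements of this field, and $g$ with a pair $(g_0,g_1)$ of elements. Put $a(g,y)=g_0+g_1y$. These strings are uniform and pairwise independent. By symmetry assume $y\ne0$. Condition on $a(g,y')$ and apply~\eqref{eq:mix} to $f$ and $\rho_{g,y'}f'$.
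\end{proof}

A bipartite graph is \emph{$k$-unique} if for every nonempty set $S$ of at most $k$ left vertices, some right vertex has exactly one neighbor in $S$. We need such graphs with a degree that does not grow with the imbalance. Let $d_0=2\log d+2$ and $d_1=2d_0$.

\begin{lemma}\label{lem:unique}
Let $T=2^{12\ell}$ with $\ell\ge2$, and let $m\ge d^\ell$ be a power of four. There is an $(m/T)$-unique graph with $m$ left vertices, $d_1m/T^{1/4}$ right vertices and left degree $d_1$. It can be tabulated in time $O(m)+2^{T^{O(1)}}$.
\end{lemma}
\begin{proof}
Let $\Delta=d^\ell$, $Q=\Delta/8^\ell$ and $\theta=3\lambda^\ell\Delta$. We first find functions $\gamma_i:[d]^\ell\to[Q]$, $i\in[d_0]$, such that on every nonempty set of at most $\theta$ strings, some $\gamma_i$ takes some value exactly once.

Suppose a random function takes no value exactly once on a set of $p\le\theta$ strings. Then at least $p/2$ of the strings, taken in order, repeat an earlier value. This has probability at most
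\[
2^p(p/Q)^{p/2}\le(12/8^\ell)^{p/2}\le2^{-\ell p/2}.
\]
So $d_0$ independent random functions fail on some set with probability at most $\sum_{p\ge1}\Delta^p2^{-\ell pd_0/2}=\sum_{p\ge1}2^{-\ell p}<1$. Exhaustive search finds suitable functions in time $2^{T^{O(1)}}$.

Let $|V|=m/\Delta$. The left vertices are the pairs $(v,y)\in V\times[d]^\ell$. For each $i\in[d_0]$, join $(v,y)$ to the right vertices
\[
(0,v,i,\gamma_i(y))\qquad\text{and}\qquad(1,\sigma_y(v),i,\gamma_i(y)).
\]
There are $2|V|d_0Q=d_1m/T^{1/4}$ right vertices. Tabulating $\sigma_y(v)$ for strings $y$ of increasing length takes time $O(m)$.

Let $S$ be a set of left vertices with $1\le|S|\le m/T=\lambda^{2\ell}m$. View $(v,y)$ as an edge between $(0,v)$ and $(1,\sigma_y(v))$. Suppose that every endpoint touched by $S$ is incident to more than $\theta$ edges of $S$. Then $S$ touches at most $|S|/\theta$ endpoints on each side, and~\eqref{eq:mix} gives
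\[
|S|\le\Delta\left(\frac{|S|^2}{\theta^2|V|}+\lambda^\ell\frac{|S|}{\theta}\right)=\frac{|S|^2}{9\lambda^{2\ell}m}+\frac{|S|}3<|S|,
\]
a contradiction. So some endpoint is incident to between $1$ and $\theta$ edges of $S$. These edges have distinct strings $y$, and the functions $\gamma_i$ provide a unique neighbor.
\end{proof}

\paragraph{From expanders to independence.}
We use Siegel's peeling argument in a form that lets two generators share the work.

\begin{definition}
A random sequence $X$ \emph{isolates} a set $S$ of positions if there is an $s\in S$ such that $X_s$ is uniform and independent of $(X_{s'})_{s'\in S\setminus\{s\}}$.
\end{definition}

\begin{lemma}\label{lem:isolate}
Let $X$ and $X'$ be independent sequences of $n$ values in $\{0,1\}^W$. If every nonempty set of at most $k$ positions is isolated by $X$ or by $X'$, then $X\oplus X'$ is an $(n,k)$-sequence.
\end{lemma}
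\begin{proof}
If $X$ isolates $S$, then conditioning on $X'$ shows that $X\oplus X'$ isolates $S$. The same holds with the roles exchanged. Now remove the isolated position and use induction on $|S|$.
\end{proof}

\section{Constant time generators for dense sets}\label{sec:dense}
In this section $k$ is a power of four, $n$ and $W=O(w)$ are powers of two, and $T=2^{12\ell}$ for an integer $\ell\ge2$. We assume that
\begin{equation}\label{eq:assume}
T\ge d_1^4,\qquad T^A\le\log k,\qquad 64k\le n\le2^W.
\end{equation}
Here $A$ is an absolute integer constant. It is chosen so large that each quantity written $T^{O(1)}$, in this section and in Lemma~\ref{lem:unique}, is at most $\log k$, and hence at most $W$. In particular, a computation of $2^{T^{O(1)}}$ steps takes time and space $O(k)$.

Divide the positions $[n]$ into consecutive \emph{blocks} of length $m=64k$. A nonempty set $S$ of at most $k$ positions is \emph{dense} if every block that meets $S$ contains more than $k/T$ of its elements. A dense set meets fewer than $T$ blocks. Our goal is a sequence that isolates every dense set.

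\paragraph{Lanes.}
Define
\[
B=1024T^2,\quad G=d^{2\log B},\quad 2^r=GB,\quad D=Gd^{3r},\quad L=4BD,\quad H=4096T^2L.
\]
All of these are powers of two of size $T^{O(1)}$. Let $b=W/(2D)$, so that $W/L=b/(2B)$. By the choice of $A$, the number $W/L$ is an integer, $H$ divides $m/B$, and
\begin{equation}\label{eq:room}
\log B+L\log H\le W/L.
\end{equation}
A \emph{table} is an array of $m$ \emph{cells}, each holding a packed vector in $\Z_{2^b}^D$. A cell occupies $2W$ bits. Its $D$ coordinates are called \emph{lanes} and are indexed by triples
\[
j=(g,g',e)\in[G]\times[d^{2r}]\times[d]^r.
\]
We identify the set $[m]$ of cells with $V\times[B]$, where $V=[m/B]$. Both $m$ and $|V|$ are powers of four. From now on $\sigma_a$ and $\rho_{g',t}$ denote permutations of $[m]$, the latter from Lemma~\ref{lem:pair} with parameter $r$. We write $\bar\rho_{g,y}$ for the permutations of $V$ given by Lemma~\ref{lem:pair} with parameter $\log B$.

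We group $r$ consecutive blocks into a \emph{round}, and $2^r$ consecutive rounds into an \emph{epoch}. So a block is a triple $\beta=(\tau,t,i)$, consisting of an epoch $\tau$, a round $t\in[2^r]$ and an index $i\in[r]$. A position is a pair $(\beta,p)$ with $p\in[m]$.

\paragraph{Root tables.}
Each epoch $\tau$ has a \emph{root table} $Z_\tau$. The table $Z_0$ is uniformly random and is part of the seed. The seed also contains, for each lane $j$ and each \emph{bucket} $u\in V$, an independent polynomial $f_{j,u}$ as in Lemma~\ref{lem:dietz}. The coefficients for a bucket are stored as $B$ packed vectors, so the polynomials take $O(m)$ words in total.

Write $\tau<2^W$ with $L$ digits $\tau_0,\dots,\tau_{L-1}$ of $W/L$ bits each, and define the integer
\[
h_u(\tau)=\sum_{i=0}^{L-1}\tau_i\,(u\bmod H)^i.
\]
For $\tau\ge1$, lane $j=(g,g',e)$ of cell $(v,y)$ of the root table is
\begin{equation}\label{eq:root}
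Z_\tau[v,y]_j=\hi\bigl(f_{j,u}(B\,h_u(\tau)+y)\bigr),\qquad\text{where }u=\bar\rho_{g,y}(v).
\end{equation}
By~\eqref{eq:room}, the argument of $f_{j,u}$ is less than $B\,2^{W/L}H^L\le2^{b/B}$, as Lemma~\ref{lem:dietz} requires.

\paragraph{Block tables.}
The table of block $\beta=(\tau,t,i)$ is obtained by permuting each lane of the root table:
\begin{equation}\label{eq:block}
Z_\beta[p]_j=Z_\tau[\pi_{j,\beta}(p)]_j,\qquad\text{where }\pi_{j,\beta}=\rho_{g',t}\circ\sigma_{e_1}\circ\dots\circ\sigma_{e_i}.
\end{equation}
The output at position $(\beta,p)$ will be formed from $\varphi(Z_\beta[p])$, with $\varphi$ from Lemma~\ref{lem:resilient}.

For a position $s=(\beta,p)$ let $\cell_j(s)=\pi_{j,\beta}(p)$. If this cell is $(v,y)$, the bucket of $s$ in lane $j$ is $u_j(s)=\bar\rho_{g,y}(v)$. Given a set $S$, call lane $j$ \emph{bad} for $s\in S$ if one of the following holds.
\begin{enumerate}
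\item[(a)] Another $s'\in S$ in the same epoch as $s$ has $\cell_j(s')=\cell_j(s)$.
\item[(b)] More than $B$ elements $s'\in S$ have $u_j(s')=u_j(s)$.
\item[(c)] Condition (b) fails, but $h_u(\tau)=h_u(\tau')$, where $u=u_j(s)$, $\tau$ is the epoch of $s$, and $\tau'$ is another epoch that meets $S$.
\end{enumerate}
These conditions do not depend on the seed.

\begin{lemma}\label{lem:lanes}
Every dense set $S$ contains a position for which at most $D/10$ lanes are bad.
\end{lemma}
\begin{proof}
Let $S_\beta=\{p:(\beta,p)\in S\}$. Choose a block $\beta^*=(\tau^*,t^*,i^*)$ that maximizes $|S_\beta|$, and write $S^*=S_{\beta^*}$. Then $|S^*|>k/T$. Pick $s$ uniformly among the elements of $S$ in $\beta^*$, and independently pick a uniform lane $j=(g,g',e)$. It suffices to show that $j$ is bad for $s$ with probability at most $1/10$.

\emph{Condition (a).} Positions in the same block have different cells. Let $\beta=(\tau^*,t,i)$ be another block that meets $S$. We claim that
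\[
\E_j\bigl|\pi_{j,\beta}(S_\beta)\cap\pi_{j,\beta^*}(S^*)\bigr|\le\frac{|S_\beta||S^*|}m+\lambda^x\sqrt{|S_\beta||S^*|}\le|S^*|\left(\frac{|S_\beta|}m+\lambda^x\right),
\]
where $x=r$ if $t\ne t^*$, and $x=|i-i^*|$ if $t=t^*$. In the first case, condition on $e$ and apply Lemma~\ref{lem:pair}. In the second case, cancel the common prefix of the two products in~\eqref{eq:block}. What remains is a uniformly random walk of length $|i-i^*|$, and~\eqref{eq:mix} applies.

There are fewer than $T$ blocks of the first kind, and at most two of the second kind for each $x\ge1$. Since $T\lambda^r\le T/B\le1/64$, summing over the blocks gives
\[
\Pr[\text{(a)}]\le\frac km+T\lambda^r+\frac{2\lambda}{1-\lambda}\le\frac1{64}+\frac1{64}+\frac2{63}.
\]

\emph{Condition (b).} Fix $g'$ and $e$, which determine all cells. Let $x_y(v)$ be the number of elements of $S$ with cell $(v,y)$. Each block contributes at most one, so $x_y(v)\le T$ and $\sum_y\|x_y\|^2\le Tk$. The number of elements of $S$ in each bucket is given by the function $\Lambda=\sum_y\bar\rho_{g,y}x_y$. Its mean value is $\bar\Lambda=|S|/|V|\le B/64$. By Lemma~\ref{lem:pair} and the Cauchy--Schwarz inequality,
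\begin{align*}
\E_g\sum_u(\Lambda(u)-\bar\Lambda)^2&=\E_g\|\Lambda\|^2-\frac{|S|^2}{|V|}\\
&\le\sum_y\|x_y\|^2+\lambda^{\log B}\sum_{y\ne y'}\|x_y\|\,\|x_{y'}\|\\
&\le(1+B\lambda^{\log B})\,Tk\le2Tk.
\end{align*}
If $\Lambda(u)>B$, then $(\Lambda(u)-\bar\Lambda)^2\ge B\Lambda(u)/4$. So the expected number of elements of $S$ in buckets with $\Lambda(u)>B$ is at most $8Tk/B$. Dividing by $|S^*|>k/T$ gives $\Pr[\text{(b)}]\le8T^2/B=1/128$.

\emph{Condition (c).} The digits of two different epochs define different integer polynomials of degree less than $L$. These agree at fewer than $L$ points of $[H]$. Hence at most $TL|V|/H$ buckets $u$ satisfy $h_u(\tau^*)=h_u(\tau')$ for some other epoch $\tau'$ that meets $S$. In any lane, those among them with $\Lambda(u)\le B$ contain at most $TLm/H=k/(64T)$ elements of $S$ in total. Thus $\Pr[\text{(c)}]\le1/64$.

The three bounds add up to $3/64+2/63+1/128<1/10$.
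\end{proof}

\begin{lemma}\label{lem:dense}
Under assumption~\eqref{eq:assume}, there is a data structure that emits a sequence of $n$ values in $\{0,1\}^W$ that isolates every dense set. It uses constant time per value, and its seed length, space usage and initialization time are $O(k)$.
\end{lemma}
\begin{proof}
\emph{Isolation.} Let $S$ be dense, and let $s=(\beta,p)$ be given by Lemma~\ref{lem:lanes}. Let $\tau$ be the epoch of $s$, and let $j$ be a lane that is not bad for $s$. We claim that $Z_\beta[p]_j$ is uniform and independent of the lane $j$ values at all other positions of $S$.

If $\tau=0$, this value is an entry of $Z_0$, and no other position of $S$ reads it because (a) fails. Now let $\tau\ge1$, $\cell_j(s)=(v,y)$ and $u=u_j(s)$. At most $B$ positions of $S$ use $f_{j,u}$, because (b) fails. Suppose that another one of them, with epoch $\tau'$ and cell $(v',y')$, evaluates $f_{j,u}$ at the same point as $s$. Then $y'=y$ and $h_u(\tau')=h_u(\tau)$. The first equality gives $v'=v$, since $\bar\rho_{g,y}$ is a permutation. The second gives $\tau'=\tau$, since (c) fails. Then (a) holds, a contradiction. The positions that do not use $f_{j,u}$ depend on other parts of the seed, so the claim follows from Lemma~\ref{lem:dietz}.

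Different lanes use disjoint parts of the seed. Condition on the bad lanes of $s$ and on all lanes of the other positions of $S$. The remaining lanes of $s$, at least $0.9D$ in number, are still independent and uniform. By Lemma~\ref{lem:resilient}, so is $\varphi(Z_\beta[p])$.

In packed form, $\varphi(Z_\beta[p])$ consists of $D/2$ slots of $4b$ bits, with $b$ bits used in each slot. We run four independent copies of the construction, shift their results by $0$, $b$, $2b$ and $3b$ bits, and add them. This fills all $2bD=W$ bits. The position $s$ depends only on $S$, so it is the same for the four copies, and the combined sequence isolates $S$.

\emph{Computing tables.} A \emph{move} takes a table $Z$ and a label $a_j\in[d]$ for each lane, and produces the table $Z'[p]_j=Z[\sigma_{a_j}(p)]_j$. We first build, in time $T^{O(1)}$, a mask for each $a\in[d]$ that selects the lanes with label $a$. Then $Z'[p]$ is the bitwise OR of the $d$ masked cells $Z[\sigma_a(p)]$. So a move takes time $O(m)$. By~\eqref{eq:block}, the table of block $(\tau,t,i+1)$ arises from that of $(\tau,t,i)$ by one move. The table of block $(\tau,t,0)$ arises from $Z_\tau$ by $r$ moves, and it equals $Z_\tau$ when $t=0$.

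To compute a root table, first tabulate the at most $H$ different values $h_u(\tau)$ in time $T^{O(1)}$. For each cell $(v,y)$ and each $g\in[G]$, compute $u=\bar\rho_{g,y}(v)$ in time $O(\log B)$. Evaluate the $D$ polynomials of bucket $u$ simultaneously by Horner's rule, and keep the lanes whose first index is $g$. A step of Horner's rule multiplies a packed vector with $2b$-bit entries by a scalar below $2^b$, adds a packed vector, and masks the entries to $2b$ bits. No slot overflows, so the step takes constant time. The whole table takes time $O(mGB)=O(m2^r)$.

\emph{Scheduling.} Three computations run in the background:
\begin{center}
\begin{tabular}{llll}
\toprule
Table computed & Work & During the current & Calls available\\
\midrule
Next block of this round & $O(m)$ & block & $m$\\
First block of the next round of this epoch & $O(rm)$ & round & $rm$\\
Root of the next epoch & $O(2^rm)$ & epoch & $r2^rm$\\
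\bottomrule
\end{tabular}
\end{center}
Each call therefore takes constant time, and only a constant number of tables exist at any moment. The first block uses $Z_0$ directly. So initialization only has to read the seed, find $\varphi$, and tabulate the masks and the strings of Lemma~\ref{lem:pair}. This takes time $O(k)$.
\end{proof}

\section{Changing the range of a generator}\label{sec:range}
Reducing a uniform element of $[M]$ modulo $R$ gives a slightly biased result unless $R$ divides $M$. Rejection sampling would remove the bias, but gives no worst-case time bound. We instead choose at most $k$ positions in advance and overcorrect there, so that the errors cancel on every set of at most $k$ positions.

\begin{lemma}\label{lem:range}
Let $k\le n$ and $knR\le M\le2^{O(w)}$. A compact $k$-generator with range $[M]$, period $n$ and time $K$ yields a compact $k$-generator with range $[R]$, period $n$ and time $K+O(1)$.
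\end{lemma}
\begin{proof}
Let $X$ be the given sequence. If $R$ divides $M$, we output $X_s\bmod R$ and need no further seed. Otherwise let $M'=R\lceil M/R\rceil$ and $\eta=(M'-M)/M'$, so that $\eta\le1/(kn)$. Let $\mu$ and $\nu$ be the distributions of $x\bmod R$ for $x$ uniform in $[M]$ and in $[M']\setminus[M]$, respectively. The uniform distribution $U$ on $[R]$ satisfies $U=(1-\eta)\mu+\eta\nu$.

At initialization, draw a uniformly random permutation of $k$ elements, and let $J$ be its number of fixed points. Counting ordered tuples of fixed points gives the classical identity
\begin{equation}\label{eq:fixed}
\E[J(J-1)\cdots(J-i+1)]=1\qquad\text{for }0\le i\le k.
\end{equation}
Throw $J$ balls independently and uniformly into the $n$ positions, and let $J_s$ be the number of balls in position $s$. Independently for each occupied position $s$, mark it with probability $nJ_s\eta\le1$. The output at a marked position is a fresh sample from $\nu$. At every other position it is $X_s\bmod R$.

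Fix a set $S$ of at most $k$ positions and a value $z_s\in[R]$ for each $s\in S$. Given the balls, the outputs in $S$ are independent, and the output at $s$ has distribution
\[
\mu+nJ_s\eta(\nu-\mu)=\mu+nJ_s(U-\mu).
\]
For $I\subseteq S$, the product $\prod_{s\in I}J_s$ counts the ways of choosing one ball from each position in $I$. The chosen balls are distinct, so~\eqref{eq:fixed} gives $\E\prod_{s\in I}(nJ_s)=1$. Expanding the product below, we see that the outputs in $S$ equal $(z_s)_{s\in S}$ with probability
\[
\E\prod_{s\in S}\Bigl(\mu(z_s)+nJ_s\bigl(U(z_s)-\mu(z_s)\bigr)\Bigr)=\prod_{s\in S}\Bigl(\mu(z_s)+U(z_s)-\mu(z_s)\Bigr)=R^{-|S|}.
\]

The additional seed has one integer from $[i]$ for each $1\le i\le k$, for the permutation. It also has $k$ integers from each of $[n]$, $[M']$ and $[M'-M]$, for the balls, the marks and the samples from $\nu$. To recognize an occupied position in constant time, we keep a pointer into a sorted list of these positions and their counts. The balls in positions below $k^2$ are radix sorted at initialization in time $O(k)$. The others are merge sorted in the background of the first $k^2$ calls.
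\end{proof}

\section{Explicit constant time generators in linear space}\label{sec:main}
We now combine the generator for dense sets with the expander of Lemma~\ref{lem:unique}. The expander is applied block by block, as in~\cite{CP}. The difference is that it only has to handle sets of size $k/T$. Fix a power of four $C\ge d_1$.

\begin{lemma}\label{lem:speed}
Under assumption~\eqref{eq:assume}, a compact $Ck$-generator with range $\{0,1\}^W$, period $n$ and time $K$ yields a compact $k$-generator with the same range and period and with time $O(1+K/T^{1/4})$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the graph of Lemma~\ref{lem:unique} for $m=64k$. It has $m'=d_1m/T^{1/4}\le m$ right vertices. Each block $\beta$ gets an array $Y_\beta$ of $m'$ values, indexed by the right vertices. The array of the first block is taken from the seed. Every later array is filled by the given generator in the background of the preceding block. This uses at most $n$ of its outputs, so the entries of all the arrays together are $Ck$-independent. Define
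\[
X_{(\beta,p)}=\bigoplus_{z\in\Gamma(p)}Y_\beta[z].
\]
The time per value is $O(d_1+Km'/m)=O(1+K/T^{1/4})$. The seed length, space and initialization time are $O(k)$.

Let $S$ be a nonempty set of at most $k$ positions that is not dense. Some block contains between $1$ and $k/T\le m/T$ elements of $S$. Since $\Gamma$ is $(m/T)$-unique, some entry of the array of this block is read by exactly one position of $S$. The positions of $S$ read at most $d_1k\le Ck$ entries in total, and these are independent and uniform. Hence $X$ isolates $S$.

Let $X'$ be an independent sequence from Lemma~\ref{lem:dense}, which isolates every dense set. By Lemma~\ref{lem:isolate}, $X\oplus X'$ is an $(n,k)$-sequence.
\end{proof}

Since $T$ can be taken to be a fixed power of $\log k$, a constant number of applications of Lemma~\ref{lem:speed} removes any polylogarithmic time bound.

\begin{lemma}\label{lem:general}
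Let $\K$ be a field with constant time arithmetic, where $N^{15}\le|\K|\le2^{O(w)}$. For all $k,R\le N$ there is a compact constant time $k$-generator with range $[R]$ and period $N$.
\end{lemma}
\begin{proof}
If $N$ is below a sufficiently large absolute constant, we store all $N$ outputs in the seed. Otherwise, round $k$ up to a power of four that exceeds a suitable absolute constant. This changes $k$ by a constant factor and leaves $k\le4N$. Choose the parameters as follows:
\begin{itemize}
\item[--] $n$ is the least power of two with $n\ge N^2$;
\item[--] $W$ is the least power of two with $2^W\ge N^5$, so $2^W<N^{10}$;
\item[--] $T$ is the largest number of the form $2^{12\ell}$ with $T^A\le\log k$.
\end{itemize}
Put $q=24A$ and $k_i=C^ik$ for $0\le i\le q$. Since $N$ and $k$ are large, assumption~\eqref{eq:assume} holds for every $k_i$.

Lemma~\ref{lem:base} gives a compact $k_q$-generator with range $\K$ and time $O(\log^6k)$, of which we use the first $n$ outputs. We have $k_qn2^W\le4N^{14}\le|\K|$, so Lemma~\ref{lem:range} changes its range to $\{0,1\}^W$.

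Now apply Lemma~\ref{lem:speed} $q$ times, passing from independence $k_{i+1}$ to $k_i$ each time. As $q$ is an absolute constant, the result is a compact $k$-generator with time $O(1+T^{-q/4}\log^6k)$. By the choice of $T$ we have $T^{q/4}=T^{6A}=\Omega(\log^6k)$, so the time is constant.

Finally $knR\le8N^4\le2^W$, and Lemma~\ref{lem:range} changes the range to $[R]$.
\end{proof}

\begin{restate}[Repeated]
Let $c$ be a fixed positive integer and $\F$ a finite field with constant time arithmetic. For every $k\le|\F|^c$ there is an explicit constant time $k$-generator with range $\F$ and period $|\F|^c$ whose seed length, space usage and initialization time are $O(k)$.
\end{restate}
\begin{proof}
Let $\K$ be the extension of $\F$ of degree $15c$, with its elements numbered by reading their coordinates as digits in base $|\F|$. Arithmetic in $\K$ takes constant time. Apply Lemma~\ref{lem:general} with $N=|\F|^c$ and $R=|\F|$.
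\end{proof}

\begin{restate}[Repeated]
Consider a word RAM with $w$-bit words and integer arithmetic that is given one prime of $15w+1$ bits. For all $k,R\le2^w$ there is an explicit constant time $k$-generator with range $\{0,\dots,R-1\}$ and period $2^w$ whose seed length, space usage and initialization time are $O(k)$.
\end{restate}
\begin{proof}
Arithmetic modulo the given prime $P$ takes constant time. Apply Lemma~\ref{lem:general} with $\K=\F_P$ and $N=2^w$.
\end{proof}

\end{document}
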